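\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=.9cm,label=\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\THR}{THR}
\DeclareMathOperator{\TRR}{TRR}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tran}{tran}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\EM}{\mathrm{H}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\ph}{\phi\Z/2}

\begin{document}
\begin{center}\LARGE The Milnor conjecture for the de Rham-Witt complex\\ of a commutative ring
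\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend Dotto's analogue of the Milnor conjecture from fields of characteristic $2$ to commutative rings. For every commutative ring, the powers of the fundamental ideal in the geometric fixed points of real topological restriction homology define a Witt complex, which is a quotient of the absolute de Rham-Witt complex modulo $2$. The quotient map is always bijective in degrees $0$ and $1$. It is bijective in all degrees for regular rings with regular reduction modulo $2$, for valuation rings of characteristic $2$, and for smooth algebras over rings of integers, perfectoid rings and $\Z/2^k$. It is not injective in degree $2$ in general, and it is not an isomorphism for all regular rings.
\end{abstract}

\section*{Introduction}

The Milnor conjecture on symmetric forms, proved in \cite{Kato} in characteristic $2$ and in \cite{OVV} otherwise, identifies the Milnor K-theory modulo $2$ of a field with the graded ring associated to the fundamental ideal of its Witt ring. Dotto \cite{Dotto} found a counterpart of this statement for topological restriction homology. There the de Rham-Witt complex takes the place of Milnor K-theory, and the geometric fixed points of real topological restriction homology $\TRR$ take the place of the Witt ring. His theorem is about fields of characteristic $2$, but both sides are defined for every commutative ring. The goal of this paper is to find out how far the theorem extends.

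Let $A$ be a commutative ring, with the trivial involution. For $n\geq 0$ let $\W_n(A)$ be the ring of $2$-typical Witt vectors \emph{of length $n+1$}, and let $\W_n\Omega^\ast_A$ be the corresponding level of the absolute $2$-typical de Rham-Witt complex of \cite{Costeanu}. We set
\[
\Lambda_n(A):=\pi_0\TRR^{n+1}(A;2)^{\ph},\qquad J_n:=\ker\big(\res\colon\Lambda_n(A)\to \W_n(A)/2\big).
\]
The rings $\Lambda_n(A)$ carry operators $R,F,V$ and a Weyl involution $\sigma$, which we review in \S\ref{sec:prelim}. For a field $k$ of characteristic $2$, \cite[Theorem A]{Dotto} states that $J_\bullet^\ast/J_\bullet^{\ast+1}$ is a Witt complex with differential $1+\sigma$, isomorphic to $\W_\bullet\Omega^\ast_k/2$. We know of no earlier result in this direction for other rings. Our first theorem has no hypothesis on $A$.

\begin{theoremA}\label{A}
Let $A$ be a commutative ring. The operators $R,F,V$ and $d:=1-\sigma$ make $J_\bullet^\ast/J_\bullet^{\ast+1}$ a $2$-typical Witt complex over $A$, in which $d\log[-1]$ is the class of $2\in J_\bullet$. The resulting map of Witt complexes
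\[
u_n\colon \W_n\Omega^q_A/2\longrightarrow J_n^q/J_n^{q+1}
\]
is surjective for all $n,q\geq 0$, and it is an isomorphism for $q\leq 1$.
\end{theoremA}

Recall that a Cartier smooth $\F_2$-algebra in the sense of \cite{KM} has a flat module of differentials and a bijective inverse Cartier operator. All fields and valuation rings of characteristic $2$ are Cartier smooth, the latter by results of Gabber and Gabber-Ramero (see \cite[\S2]{KM} and \cite{KST}).

\begin{theoremA}\label{B}
The map $u_n$ is an isomorphism for all $n$ and $q$ if $A$ is a filtered colimit of smooth algebras over one of the following rings:
\begin{enumerate}
\item a Cartier smooth $\F_2$-algebra;
\item a ring in which every element is a square modulo $2$, such as $\Z$, $\Z/2^k$ or a perfectoid ring at the prime $2$;
\item a Dedekind domain of characteristic $0$ whose residue fields of characteristic $2$ are perfect, with arbitrary ramification.
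\end{enumerate}
It is also an isomorphism whenever $A$ and $A/2$ are regular Noetherian rings.
\end{theoremA}

One would like to have this conclusion for all commutative rings, or at least for all regular ones. Both statements are false, and the range $q\leq 1$ of Theorem \ref{A} is optimal at every level.

\begin{theoremA}\label{C}
\begin{enumerate}
\item For $A=\F_2[x,y,z]/(xy,yz,zx)$, the map $u_n$ is not injective in degree $2$ for any $n\geq 0$. For each $q\geq 2$ the same happens in degree $q$ for a polynomial ring over $A$.
\item There is a regular local ring of dimension $3$ and mixed characteristic for which $u_n$ is not injective for any $n\geq 0$.
\end{enumerate}
\end{theoremA}

The statement becomes true for all rings if the powers of $J_n$ are replaced by their zeroth derived functors. For a functor $G$ from rings to abelian groups, let $L_0G(A):=\pi_0G(P_\bullet)$, where $P_\bullet\to A$ is the standard simplicial resolution by polynomial rings over $\Z$.

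\begin{theoremA}\label{D}
For every commutative ring $A$ and all $n,q\geq 0$, there is a natural exact sequence
\[
L_0J_n^{q+1}(A)\longrightarrow L_0J_n^{q}(A)\longrightarrow \W_n\Omega^q_A/2\longrightarrow 0.
\]
The canonical map $L_0J_n^q(A)\to J_n^q(A)$ is surjective, and it is bijective for $q\leq 1$.
\end{theoremA}

Let us comment on these results.
\begin{enumerate}
\item If $A$ is an $\F_2$-algebra then $2=0$ in $\Lambda_n(A)$, so that our differential is Dotto's. Theorem \ref{B} therefore contains his theorem. Our proof does not use his calculation of the homotopy groups of $\TRR^{n+1}(k;2)^{\ph}$.
\item In mixed characteristic $2$ need not vanish in $\Lambda_n(A)$. The relation $dd=d\log[-1]\cdot d$, which is special to the prime $2$, then comes from the identity $(1-\sigma)^2=2(1-\sigma)$.
\item We do not characterise all the rings for which $u$ is an isomorphism. In particular, we leave open the case of a general ramified discrete valuation ring with imperfect residue field, and the question of whether $u$ is a pro-isomorphism for all regular rings.
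\end{enumerate}

In \S\ref{sec:TR} we study $\Lambda_n(A)$ using norms and transfers. We show that $J_n$ is generated by the elements $x+\sigma x$, and that the transfer to the dihedral fixed points kills all the $2$-torsion of $\W_n(A)$. The first fact gives the Witt complex, and the second is the reason why degree $1$ works for all rings. In \S\ref{sec:dRW} we prove that $u$ is an isomorphism for $\Z$ and that this property passes to smooth algebras, and we deduce the theorems.

The ideal $J_n$, the use of the Weyl action as a differential, and the use of norms as Teichm\"uller classes and of $\sigma$-invariant generators for $J_n$ all come from \cite{Dotto}. Our topological input is from \cite{DMPR,DMP24}. The reduction of smooth algebras to polynomial and \'etale extensions follows the pattern of \cite{HM04}, and \'etale base change for $\THR$ itself was studied in \cite{HP}. Motivic filtrations on real topological cyclic homology are constructed in \cite{Park}; we do not use them.

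\tableofcontents

\section{Preliminaries on real THH and Witt complexes}\label{sec:prelim}

All rings are commutative, and we write $\bar A:=A/2$.

\subsection{Real topological Hochschild homology}

We refer to \cite{DMPR}, \cite[\S1]{DMP24} and \cite[\S1]{Dotto} for the following. The spectrum $\THR(A)$ is the dihedral bar construction on a flat commutative model of the Eilenberg-MacLane $\Z/2$-spectrum $\EM\underline A$. It is a commutative ring $O(2)$-spectrum, and the rings $\pi_0\THR(A)^H$, for $H$ finite, are related by the restrictions, transfers, norms and conjugations of a Tambara functor. After subdivision, $\THR(A)$ is the realisation of a simplicial object whose terms are indexed smash products of $\EM\underline A$. As a spectrum for a finite subgroup of $O(2)$, it is therefore connective, and it commutes with filtered colimits and geometric realisations in $A$.

Let $s\in O(2)$ be complex conjugation. For fixed $n\geq 0$ we write
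\[
C:=C_{2^n},\qquad D:=D_{2^n}=\langle C,s\rangle,\qquad \rho:=\exp(\pi\sqrt{-1}/2^n),\qquad s':=\rho s\rho^{-1}.
\]
Every reflection in $D$ is conjugate in $D$ to $s$ or $s'$. The inclusion of the zero-simplices $\EM\underline A\to\THR(A)$ gives a ring homomorphism $\iota\colon A\to\pi_0\THR(A)^{\langle s\rangle}$ which lifts the identity of $A=\pi_0\THR(A)$, and
\[
N_e^{\langle s\rangle}(a)=\iota(a^2),\qquad \tran_e^{\langle s\rangle}(a)=\iota(2a).
\]
By \cite[Theorem F]{HM97} we have $\pi_0\THR(A)^C=\W_n(A)$, compatibly with $R,F$ and $V$, and the Teichm\"uller class is $[a]=N_e^C(a)$. The group $O(2)$ acts trivially on this ring, since it is generated by transfers of norms of elements of $A$.

Let $\tL_n(A):=\pi_0\THR(A)^D$, and let $\res$ and $\tran$ be the restriction and transfer for $C\leq D$, so that $\res\circ\tran=2$. For a $D$-spectrum $Y$ we put $\Psi(Y):=(Y^C)^{\ph}$. Then $\TRR^{n+1}(A;2)^{\ph}=\Psi(\THR(A))$, and by connectivity
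\[
\Lambda_n(A)=\tL_n(A)/\tran(\W_n(A)).
\]
Conjugation by $\rho$ is a ring involution $\sigma$ of $\tL_n(A)$, with $\res\sigma=\res$ and $\sigma\tran=\tran$. For $n\geq 1$, the maps $F$ and $V$ are the restriction and transfer for $D_{2^{n-1}}\leq D$. The other non-cyclic or reflection-generated subgroup of index $2$ in $D$ is
\[
D':=\rho D_{2^{n-1}}\rho^{-1}=\langle C_{2^{n-1}},s'\rangle,
\]
and $\rho^2\in D$ induces $\sigma$ on $\tL_{n-1}(A)$. The Mackey functor axioms thus give
\begin{equation}\label{rel}
\sigma F=F,\quad V\sigma=V,\quad V(xF(y))=V(x)y,\quad FV=1+\sigma,\quad F\sigma V=\tran\circ\res.
\end{equation}
The map $R$ comes from the cyclotomic structure, which is given by the diagonal isomorphisms of indexed smash products. It is induced by a map of commutative ring $\Z/2$-spectra, and it commutes with $F,V$ and $\sigma$ (see \cite[\S3.3]{DMP22} and \cite[\S1.3]{DMP24}). The maps $R,F,V$ commute with $\res$ and $\tran$. All four operators descend to $\Lambda_\bullet(A)$, where $F\sigma V=0$.

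The functor $\Psi$ preserves colimits. It sends $\THR(A)\otimes D/H_+$ to zero if $H\leq C$, and to $(\THR(A)^{H\cap C})^{\ph}$ otherwise. By isotropy separation there is a fibre sequence
\begin{equation}\label{fib}
\Psi(\THR(A)\otimes E\mathcal R_+)\longrightarrow\TRR^{n+1}(A;2)^{\ph}\xrightarrow{\ R\ }\TRR^{n}(A;2)^{\ph},
\end{equation}
where $\mathcal R$ is the family consisting of the trivial group and the groups generated by one reflection \cite[\S1]{DMP24}. The fibre is connective, and its $\pi_0$ is generated by the zero-cells of $E\mathcal R$. Hence the sequence
\begin{equation}\label{ex}
\Lambda_0(A)\oplus\Lambda_0(A)\xrightarrow{V^n+\sigma V^n}\Lambda_n(A)\xrightarrow{\ R\ }\Lambda_{n-1}(A)\longrightarrow 0
\end{equation}
is exact. Finally, by \cite[Lemma 1.2]{DMP24} there are equivalences
\begin{equation}\label{phi}
\THR(A)^{\ph}\simeq \EM\underline A^{\ph}\otimes_{\EM A}\EM\underline A^{\ph}\simeq\EM\underline A\otimes_{N_e^{C_2}\EM A}N_e^{C_2}(\EM\underline A^{\ph}),
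\end{equation}
where the last term describes the $C_2$-equivariant structure, and $a\in A$ acts on the homotopy groups of $\EM\underline A^{\ph}$ through $a^2$. In particular $\Lambda_0(A)=\bar A\otimes_{S}\bar A$, where $S\subset\bar A$ is the subring of squares. Here $\iota(a)=a\otimes 1$, the map $\sigma$ swaps the factors, and $\res$ is the multiplication.

\subsection{The de Rham-Witt complex modulo 2}

A $2$-typical Witt complex over $A$ \cite[Definition 1.1]{Costeanu} is a tower of graded-commutative rings $(E_n^\ast,R)_{n\geq0}$ with the following structure, all compatible with $R$. There are ring maps $\lambda\colon\W_n(A)\to E^0_n$ and $F\colon E_{n+1}^\ast\to E_n^\ast$, additive maps $V\colon E_n^\ast\to E_{n+1}^\ast$, and a derivation $d$ of degree $1$. The map $\lambda$, which we omit from the notation, commutes with $F$ and $V$. With $\eta:=d\log[-1]$, one requires
\begin{gather*}
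V(xF(y))=V(x)y,\qquad FV=2,\qquad FdV=d+\eta,\\
dd=\eta d=d\eta,\qquad Fd[a]=[a]d[a],
\end{gather*}
where $\eta$ also denotes multiplication by $\eta$. These imply $Vd=2dV$ and $dF=2Fd$ \cite[\S2]{Costeanu}.

The de Rham-Witt complex is the initial Witt complex. From now on $E_n^\ast(A):=\W_n\Omega^\ast_A/2$ denotes its reduction modulo $2$, which is initial among the Witt complexes killed by $2$. It commutes with filtered colimits. It does not change if $A$ is replaced by $A\otimes\Z_{(2)}$, so results stated for $\Z_{(2)}$-algebras apply to it. We use the following facts.
\begin{enumerate}[label=(W\arabic*),leftmargin=1.2cm]
\item $E_n^0(A)=\W_n(A)/2$, and the ring $E_n^\ast(A)$ is generated by $\W_n(A)$ and $d\W_n(A)$ \cite[Proposition 3.4]{Costeanu}.
\item $R\colon E_n^q(A)\to E_{n-1}^q(A)$ is surjective with kernel $V^nE_0^q(A)+dV^nE_0^{q-1}(A)$ \cite[Lemma 3.5]{Costeanu}.
\item If $A\to B$ is \'etale, then so is $\W_n(A)\to\W_n(B)$, and its base change along $F$ or $R$ is $\W_{n-1}(A)\to\W_{n-1}(B)$ (see \cite{vdK,Borger} and \cite[\S1]{Hes}). Moreover $E^q_n(B)=\W_n(B)\otimes_{\W_n(A)}E_n^q(A)$ \cite[Theorem C]{Hes}.
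\item With $X=[x]$, every element of $E^q_n(A[x])$ is uniquely a finite sum
\begin{equation}\label{std}
\sum_{j\geq0}\alpha_jX^j+\sum_{j\geq1}\beta_jX^{j-1}dX+\sum_{i=1}^n\sum_{j\text{ odd}}\big(V^i(\alpha_{i,j}X^j)+dV^i(\beta_{i,j}X^j)\big).
\end{equation}
The coefficients lie in $E_n^\ast(A)$ or $E^\ast_{n-i}(A)$, the $\alpha$'s in degree $q$ and the $\beta$'s in degree $q-1$. Giving these terms the weights $j$ and $j/2^i$ defines a grading of the ring, such that $d$ preserves weights and $V$ halves them \cite[\S4.2]{Costeanu}.
\end{enumerate}
In $E_0^\ast(A)$ we have $\eta=0$ and $da\,da=dFd[a]=0$. By (W1) this gives a surjection $\Omega^\ast_{\bar A}\to E_0^\ast(A)$, and the map to the classical de Rham-Witt complex of $\bar A$ \cite{Ill} provides its inverse. Thus $E_0^\ast(A)=\Omega^\ast_{\bar A}$. The axioms also give
\begin{equation}\label{FdV}
F^nV^n=0,\qquad F^ndV^n=d+\eta,\qquad Vd=0
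\end{equation}
in $E^\ast_\bullet(A)$, for $n\geq 1$.

\section{Real TR of commutative rings}\label{sec:TR}

\subsection{The canonical generators of TRR}

For $a\in A$ we define
\[
\tau_n(a):=N_{\langle s\rangle}^D(\iota(a))\in\tL_n(A),
\]
and we use the same symbol for its class in $\Lambda_n(A)$. The map $\tau_n$ is natural and multiplicative, and $\tau_n(0)=0$.

\begin{lemma}\label{tau}
We have $\res\tau_n(a)=[a]$, and for $n\geq 1$
\[
R\tau_n(a)=\tau_{n-1}(a),\quad F\tau_n(a)=\tau_{n-1}(a)\cdot\sigma\tau_{n-1}(a),\quad F\sigma\tau_n(a)=\tau_{n-1}(a^2).
\]
The group $\Lambda_n(A)$ is generated by the elements $V^i(\tau_{n-i}(a)\cdot\sigma\tau_{n-i}(b))$, for $0\leq i\leq n$, and their images under $\sigma$. In particular $\Lambda_n$ preserves surjections.
\end{lemma}

\begin{proof}
The class $\tau_n(a)$ is the image of the external norm of $a\colon\mathbb S\to\EM\underline A$ under the map $N_{\langle s\rangle}^D\EM\underline A\to\THR(A)$. On the source, the cyclotomic structure is the natural diagonal isomorphism
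\[
(N_{\langle s\rangle}^DY)^{\phi C_2}\cong N_{\langle s\rangle}^{D/C_2}Y,
\]
and this gives the formula for $R$.

The other formulas are cases of the multiplicative double coset formula. The group $C$ acts freely and transitively on $D/\langle s\rangle$, so $\res\tau_n(a)=N_e^C(a)$. The group $D_{2^{n-1}}$ has two orbits on $D/\langle s\rangle$, those of $1$ and $\rho^2$, and this gives $F\tau_n(a)$. It acts freely and transitively on $D/\langle s'\rangle$, so that
\[
F\sigma\tau_n(a)=N_e^{D_{2^{n-1}}}(a)=N_{\langle s\rangle}^{D_{2^{n-1}}}\iota(a^2).
\]
The statement on generators follows from \eqref{ex} by induction on $n$, since $\tau_0(a)\cdot\sigma\tau_0(b)=a\otimes b$.
\end{proof}

The values of $\tau_n$ at $-1$ and $2$ come from the Burnside ring of $D$, and they control the behaviour in mixed characteristic.

\begin{lemma}\label{burnside}
The following hold in $\tL_n(\Z)$.
\begin{enumerate}
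\item $\tau_n(-1)\cdot\sigma\tau_n(-1)=\tran(1)-1$.
\item For $n\geq1$ there is $z\in\tL_{n-1}(\Z)$ with $\tau_n(2)=\tran(1)+\sigma V(z)$. The element $\bar z:=\res z$ satisfies $[2]=2+V(\bar z)$ and $\bar z^2\in 1+2\W_{n-1}(\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) In the Burnside ring of $D$, the mark of $N_K^D(-1)$ at a subgroup $H$ is $(-1)^{|H\backslash D/K|}$. The circle has a $D$-CW structure with vertices $D/\langle s\rangle\amalg D/\langle s'\rangle$ and edges $D/e$. So the mark at $H$ of
\[
N_{\langle s\rangle}^D(-1)\cdot N_{\langle s'\rangle}^D(-1)\cdot N_e^D(-1)
\]
is $(-1)^{\chi(S^1/H)}$. This is $1$ if $H\leq C$ and $-1$ otherwise, and the product is therefore $[D/C]-1$. It remains to observe that $N_e^D(-1)=\tau_n((-1)^2)=1$ in $\tL_n(\Z)$.

ii) Since $\iota(2)=\tran_e^{\langle s\rangle}(1)$, the element $\tau_n(2)$ is the image of the class of the $D$-set $Y=\Map_{\langle s\rangle}(D,\langle s\rangle)$. No conjugate of $s$ fixes a point of $Y$. As a $C$-set $Y$ is $\Map(C,\langle s\rangle)$, so it has two $C$-fixed points, and these form an orbit $D/C$. The stabiliser of any other point contains neither $C$ nor a conjugate of $s$, and is therefore contained in $D'$. Thus $[Y]-[D/C]$ is a transfer from $D'$, that is, of the form $\sigma V(z)$.

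Applying $\res$ gives $[2]=2+V(\bar z)$. Comparing ghost components, $\bar z=1+V(y)$ for some $y$, and then $\bar z^2=1+2V(y+y^2)$.
\end{proof}

\subsection{The fundamental ideal of TRR}

By Lemma \ref{tau} we have $\res(V^i\tau_{n-i}(a))=V^i[a]$. Thus $\res\colon\tL_n(A)\to\W_n(A)$ is surjective, and $\Lambda_n(A)/J_n=\W_n(A)/2$.

\begin{prop}\label{ideal}
The ideal $J_n$ is generated by the elements $x+\sigma x$, for $x\in\Lambda_n(A)$. The maps $R,F,V$ and $\sigma$ preserve the $q$-th powers of these ideals for every $q$. If $A$ is a finitely generated ring, then $J_n$ is nilpotent.
\end{prop}

\begin{proof}
Let $I_n\subset J_n$ be the ideal generated by the $x+\sigma x$. By \eqref{rel} we have $(1+\sigma)x=F(1+\sigma)Vx$ in $\Lambda_{n-1}(A)$, and therefore
\[
V\Big(y\prod_{l=1}^q(1+\sigma)x_l\Big)=V(y)\prod_{l=1}^q(1+\sigma)Vx_l.
\]
This shows that $V(I_{n-1}^q)\subset I_n^q$. We also have $R(I_n)=I_{n-1}$, because $R$ is surjective.

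Clearly $I_0=J_0$. Since $I_n$ contains $2$, the involution $\sigma$ acts trivially modulo $I_n$, and \eqref{ex} gives an exact sequence
\[
\bar A\xrightarrow{V^n}\Lambda_n(A)/I_n\longrightarrow\Lambda_{n-1}(A)/I_{n-1}\longrightarrow0.
\]
It maps to the sequence $0\to\bar A\to\W_n(A)/2\to\W_{n-1}(A)/2\to0$, which is exact if $A$ has no $2$-torsion. In that case $I_n=J_n$ follows by induction.

In general, write $A=P/\mathfrak a$ with $P$ torsion-free, and lift a given $x\in J_n$ to $\tilde x\in\Lambda_n(P)$. Then $\res\tilde x$ is the class of a Witt vector $\sum V^i[c_i]$ with $c_i\in\mathfrak a$. The element $\tilde x-\sum V^i\tau_{n-i}(c_i)$ is another lift of $x$, and it lies in $J_n(P)=I_n(P)$. So $I_n=J_n$ for all rings. This settles the claim about $V$. The ring maps $R,F,\sigma$ are compatible with $\res$, so they also preserve the powers.

If $A$ is generated by finitely many elements $a_l$, then $J_0$ is generated by the elements $a_l\otimes1+1\otimes a_l$, which square to zero. So $J_0^M=0$ for some $M$. By \eqref{ex} and the projection formula, $J_n^M$ annihilates $\ker R$. By induction on $n$, some power of $J_n$ lies in $\ker R$, and so $J_n$ is nilpotent.
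\end{proof}

\begin{prop}\label{transfer}
If $y\in\W_n(A)$ and $c\in A$ satisfy $2y=[c]$, then $\tran(y)=\tau_n(c)$ in $\tL_n(A)$. In particular $\tran(y)=0$ whenever $2y=0$.
\end{prop}

\begin{proof}
For $n=0$ this is the formula $\tran(y)=\iota(2y)$. Let $n\geq1$, and write $y=[b]+V(y')$. Then $c=2b$, and by Lemma \ref{burnside}
\[
2y=[2][b]=2[b]+V(\bar z[b^2]).
\]
As $V$ is injective on Witt vectors, $2y'=\bar z[b^2]$. Write $\bar z^2=1+2w$, and put $y'':=\bar zy'-w[b^2]$. Then
\[
2y''=[b^2],\qquad 2(\bar zy''-y')=0.
\]
Applying the inductive hypothesis to both equations gives
\[
z\cdot\tau_{n-1}(b^2)=z\cdot\tran(y'')=\tran(\bar zy'')=\tran(y').
\]
By Lemmas \ref{tau} and \ref{burnside} we conclude that
\begin{align*}
\tau_n(c)&=(\tran(1)+\sigma V(z))\cdot\tau_n(b)=\tran[b]+\sigma V(z\cdot F\sigma\tau_n(b))\\
&=\tran[b]+\sigma V\tran(y')=\tran(y).\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cartesian}
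For every ring $A$ we have $\tL_n(A)=\W_n(A)\times_{\W_n(A)/2}\Lambda_n(A)$. Equivalently, there is a natural exact sequence
\[
0\longrightarrow J_n\longrightarrow\tL_n(A)\xrightarrow{\res}\W_n(A)\longrightarrow0.
\]
\end{cor}

\begin{proof}
The surjection $\res\colon\tran(\W_n(A))\to2\W_n(A)$ is injective by Proposition \ref{transfer}. Now apply the snake lemma.
\end{proof}

\subsection{\'Etale and polynomial extensions}

\begin{prop}\label{etale}
If $A\to B$ is \'etale, then for all $n$ and $q$ the canonical map
\[
\W_n(B)\otimes_{\W_n(A)}J_n^q(A)/J_n^{q+1}(A)\longrightarrow J_n^q(B)/J_n^{q+1}(B)
\]
is an isomorphism.
\end{prop}

\begin{proof}
The relative Frobenius of an \'etale map $K\to L$ of $\F_2$-algebras is an isomorphism. So if $M$ is a $K$-module and $\varphi_\ast M$ is its restriction along Frobenius, then
\begin{equation}\label{frob}
L\otimes_K\varphi_\ast M\xrightarrow{\ \cong\ }L\otimes_KM,\qquad l\otimes m\mapsto l^2\otimes m.
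\end{equation}
The norm $N:=N_C^D\colon\W_n(A)\to\Lambda_n(A)$ is a ring homomorphism, as it is additive up to transfers from $C$. It commutes with $R$ and $F$, and it satisfies $\sigma N=N$ and $\res N(x)=x^2$. We claim that, for the module structures defined by $N$, the map
\begin{equation}\label{bc}
\W_n(B)\otimes_{\W_n(A)}\pi_\ast\TRR^{n+1}(A;2)^{\ph}\longrightarrow\pi_\ast\TRR^{n+1}(B;2)^{\ph}
\end{equation}
is an isomorphism.

By isotropy separation, the homotopy groups of $\EM\underline A^{\ph}$ in non-negative degrees are alternately $\bar A$ and the $2$-torsion of $A$. By flatness and \eqref{frob}, we get $\EM B\otimes_{\EM A}\EM\underline A^{\ph}\simeq\EM\underline B^{\ph}$. The case $n=0$ then follows from \eqref{phi}.

Let $n\geq1$. A cell of $E\mathcal R$ contributes to the fibre in \eqref{fib} either zero or a shift of $\THR(A)^{\ph}$, on whose homotopy groups $\W_n(A)$ acts through $F^n\colon\W_n(A)\to A$. On the base of \eqref{fib} it acts through $R$. By (W3), the claim follows from the five lemma, by induction over the skeleta of $E\mathcal R$ and over $n$.

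Through $N$, the ring $\W_n(A)$ acts on $J_n^q/J_n^{q+1}$ by the Frobenius twist of the usual action of $\W_n(A)/2$. Apply \eqref{frob} to $K=\W_n(A)/2$ and $L=\W_n(B)/2$. Taking $M=K$ shows that \eqref{bc} identifies $J_n(B)$ with the base change of $J_n(A)$. By flatness the same holds for the powers of these ideals and for their quotients. Taking $M=J_n^q(A)/J_n^{q+1}(A)$ in \eqref{frob} gives the statement.
\end{proof}

\begin{prop}\label{poly}
Let $d=1-\sigma$, and let $X$ denote $\tau_\bullet(x)$ at the appropriate level. Every element of $\Lambda_n(A[x])$ is uniquely a finite sum of the form \eqref{std}, with $\alpha_j,\beta_j\in\Lambda_n(A)$ and $\alpha_{i,j},\beta_{i,j}\in\Lambda_{n-i}(A)$.
\end{prop}

\begin{proof}
We have $\EM\underline{A[x]}\simeq\EM\underline A\otimes\mathbb N_+$. The dihedral bar construction is monoidal, and it sends $\mathbb N$ to the free commutative monoid on $S^1$. Thus
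\[
\THR(A[x])\simeq\bigoplus_{m\geq0}\THR(A)\otimes\Sym^m(S^1)_+.
\]
The summand $m=0$ accounts for $\alpha_0$. For $m\geq1$ we have $\Sym^m(S^1)\cong O(2)\times_{D_m}\Delta^{m-1}$. Multiplying the $m$ points is therefore an equivariant equivalence onto the circle on which a rotation $\zeta$ acts by $\zeta^m$.

Write $m=2^{n-i}j$, where either $i=0$, or $1\leq i\leq n$ and $j$ is odd. This circle has a $D$-CW structure whose vertices are the $2^{i+1}$-st roots of unity. The edges have stabilisers in $C$, so they are killed by $\Psi$, and the vertices form two orbits.

The class $\tau_n(x)$ is represented by the $D$-fixed point of $\Sym^{2^n}(S^1)$ given by the subset $C\subset S^1$, and $\sigma\tau_n(x)$ by the subset $\rho C$. The products of the points of these two subsets differ by $\rho^{2^n}=-1$. If $i=0$, the classes $X^j$ and $X^{j-1}\sigma X$ thus represent the two fixed vertices $\pm1$, and they form a $\Lambda_n(A)$-basis of the summand.

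If $i\geq1$, the class $\tau_{n-i}(x)^j$ represents one of the vertices $\pm1$. Its stabiliser is $D_{2^{n-i}}$, and $\rho$ carries its orbit to the other one. The summand is then the direct sum of two copies of $\Lambda_{n-i}(A)$, embedded by $\alpha\mapsto V^i(\alpha X^j)$ and $\beta\mapsto\sigma V^i(\beta X^j)$.

In both cases, replacing $\sigma$ by $1-\sigma$ is an invertible change of coordinates.
\end{proof}

\section{Real TR and the de Rham-Witt complex}\label{sec:dRW}

\subsection{The Witt complex associated to TRR}

\begin{prop}\label{witt}
For every ring $A$, the operators $R,F,V$ and $d=1-\sigma$, together with the projection $\W_n(A)\to\W_n(A)/2=\Lambda_n(A)/J_n$, make $J_\bullet^\ast/J_\bullet^{\ast+1}$ a Witt complex in which $\eta$ is the class of $2$. The induced map $u\colon E_\bullet^\ast(A)\to J_\bullet^\ast/J_\bullet^{\ast+1}$ is surjective, and it is bijective in degree $0$.
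\end{prop}

\begin{proof}
The graded ring is commutative and killed by $2$, as $2\in J_n$. By Proposition \ref{ideal} the operators $R,F,V$ are defined on it, and $J_n^q$ is generated by $\sigma$-invariant elements $g$. Since $(1\pm\sigma)(yg)=(y\pm\sigma y)g$, both $1+\sigma$ and $d$ send $J_n^q$ to $J_n^{q+1}$. Hence $d$ is defined, and $FV=1+\sigma$ induces $0=2$ on the graded ring. The projection formula and the compatibilities with $R$ and $\lambda$ are inherited from $\Lambda_\bullet(A)$.

The following identities hold in $\Lambda_\bullet(A)$, by \eqref{rel} and Lemmas \ref{tau} and \ref{burnside}:
\begin{align*}
d(xy)&=d(x)y+xd(y)-d(x)d(y),\\
\tau_n(-1)^{-1}d\tau_n(-1)&=1-\tau_n(-1)\cdot\sigma\tau_n(-1)=2,\\
dd(x)&=2d(x)=d(2x),\\
FdV(x)&=(1+\sigma)x=2x-d(x),\\
Fd\tau_n(a)&=\tau_{n-1}(a)\cdot\sigma\tau_{n-1}(a)-\tau_{n-1}(a)^2=-\tau_{n-1}(a)\,d\tau_{n-1}(a).
\end{align*}
The term $d(x)d(y)$ has higher filtration than the other terms of the first identity, which therefore gives the Leibniz rule. Since $\tau_n(a)$ lifts $[a]$, the second identifies $\eta$ with the class of $2$. The last three are the remaining axioms, as signs play no role in the graded ring.

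The map $u$ is bijective in degree $0$ by (W1). The graded ring is generated over its degree $0$ part by the classes of $x+\sigma x=2x-d(x)$, and these lie in the image of $u$.
\end{proof}

\subsection{Smooth extensions and polynomial rings}

Let us say that $A$ has the \emph{Milnor property} if $u_n$ is an isomorphism for all $n$ and in all degrees.

\begin{prop}\label{perm}
The Milnor property is preserved by filtered colimits and by passing to smooth algebras. A ring $A$ has it if its localisations at the primes containing $2$ do.
\end{prop}

\begin{proof}
The source and target of $u$ commute with filtered colimits. By (W3) and Proposition \ref{etale}, for $A\to B$ \'etale the kernel of $u_n$ for $B$ is the base change of the one for $A$. Thus the property passes to \'etale algebras.

The kernel of $\W_n(A)/2\to\bar A$ is a nil ideal, since $V(y)^2=2V(y^2)$. So the $\W_n(A)/2$-module $\ker u_n$ is a quasi-coherent sheaf on a scheme with the same underlying space as $\operatorname{Spec}\bar A$, and its stalks are the kernels for the local rings of $A$. This proves the last claim. A smooth algebra is locally \'etale over a polynomial algebra, so it remains to treat $A[x]$.

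Let $\mathcal F^q\subset\Lambda_n(A[x])$ be the group of those sums of Proposition \ref{poly} whose coefficients $\alpha$ lie in $J_\bullet^q(A)$, and whose coefficients $\beta$ lie in $J_\bullet^{q-1}(A)$, where $J_\bullet^{-1}:=\Lambda_\bullet$. Then $\mathcal F^{q+1}\subset\mathcal F^q\subset J_n^q(A[x])$. By (W4) and the surjectivity of $u$,
\[
J_n^q(A[x])=\mathcal F^q+J_n^{q+1}(A[x]).
\]
If $A$ is finitely generated then $J_n(A[x])$ is nilpotent, and we get $J_n^q(A[x])=\mathcal F^q$. Taking filtered colimits gives this equality for all $A$.

By the uniqueness in Proposition \ref{poly}, the group $J_n^q(A[x])/J_n^{q+1}(A[x])$ now decomposes in the same way as $E_n^q(A[x])$ does in (W4). Under these decompositions, the map $u$ for $A[x]$ is a direct sum of components of the map $u$ for $A$.
\end{proof}

\begin{prop}\label{Z}
Every polynomial ring over $\Z$ has the Milnor property.
\end{prop}

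\begin{proof}
By Proposition \ref{perm} it suffices to treat $\Z$. We have $E_0^\ast(\Z)=\F_2$, so $u_0$ is an isomorphism. By (W2), $E^q_n(\Z)=0$ for $q\geq2$, and the kernel of $R$ on $E_n^1(\Z)$ is generated by $dV^n(1)$. By induction on $n$, it suffices to show that $u_n(dV^n(1))\neq0$ for all $n\geq1$.

In $E_1^1(\Z)$ we have $\eta V(1)=V(F\eta)=0$, so $F^{n-1}dV^n(1)=dV(1)$ by \eqref{FdV}. This element generates $E_1^1(\Z)$, and so we only need to see that $u_1(\eta)\neq0$. As $u_1$ is surjective and $J_1$ is nilpotent, $J_1^2=0$. We are thus reduced to showing that $2\neq0$ in $\Lambda_1(\Z)$.

There is a ring homomorphism $\Lambda_1(\Z)\to\pi_0(\THR(\Z)^{\ph})^{C_2}$, by \cite[Theorem 2.7]{DMP24}. We compute its target from the last term of \eqref{phi}, where all the spectra are connective. The Tambara functor $\underline\pi_0N_e^{C_2}\EM\Z$ is the Burnside functor. Since $\pi_0\EM\underline\Z^{\ph}=\Z/2$, the functor $\underline\pi_0N_e^{C_2}(\EM\underline\Z^{\ph})$ is its quotient by the Tambara ideal generated by $2$ at the underlying level. So $\underline\pi_0\THR(\Z)^{\ph}$ is the quotient of $\underline\Z$ by the corresponding ideal. In $\underline\Z$ the norm and the transfer of $2$ are both $4$. The target is therefore $\Z/4$, in which $2\neq0$.
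\end{proof}

\subsection{The Milnor conjecture for arbitrary rings}

\begin{proof}[Proof of Theorem \ref{D}]
We first check that $L_0E_n^q(A)=E^q_n(A)$. As a simplicial set $\W_n(P_\bullet)$ is $P_\bullet^{\times(n+1)}$, so $\W_n(P_\bullet)\to\W_n(A)$ is a weak equivalence. The quotient $L_0E^\ast_\bullet(A)$ of $E^\ast_\bullet(P_0)$ is therefore a Witt complex over $A$. The resulting map $E_\bullet^\ast(A)\to L_0E_\bullet^\ast(A)$ is surjective by (W1), and it is a section of the canonical map by initiality. Hence it is an isomorphism.

By Proposition \ref{Z} there are exact sequences of simplicial abelian groups
\[
0\longrightarrow J_n^{q+1}(P_\bullet)\longrightarrow J_n^q(P_\bullet)\longrightarrow E_n^q(P_\bullet)\longrightarrow0,
\]
and applying $\pi_0$ gives the exact sequence of the theorem. The map $J_n^q(P_0)\to J_n^q(A)$ is surjective by Lemma \ref{tau} and Proposition \ref{ideal}.

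The $D$-spectrum $\THR(A)$ is the realisation of the connective spectra $\THR(P_\bullet)$. Hence $L_0\tL_n=\tL_n$, and by right exactness $L_0\Lambda_n=\Lambda_n$. This is the case $q=0$. Finally, Corollary \ref{cartesian} applied to $P_\bullet$ gives an exact sequence
\[
0=\pi_1\W_n(P_\bullet)\longrightarrow L_0J_n(A)\longrightarrow\tL_n(A)\longrightarrow\W_n(A)\longrightarrow0,
\]
and the same corollary applied to $A$ shows that $L_0J_n(A)=J_n(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
After Proposition \ref{witt}, only injectivity in degree $1$ remains. Theorem \ref{D} identifies $E_n^1(A)$ with the cokernel of $L_0J_n^2(A)\to J_n(A)$, which is $J_n/J_n^2$. This identification is $u_n$, by naturality of $u_n$ for the surjection $P_0\to A$.
\end{proof}

\subsection{The Milnor conjecture in all degrees}

We now establish the Milnor property for the base rings of Theorem \ref{B}. In characteristic $2$, the Cartier operator reduces the problem to level $0$. There we compare with tensor powers of $\Omega^1_A$, in the spirit of the combinatorial differential forms of \cite{BM}. For $a\in A$, let $\Delta a:=a\otimes1+1\otimes a\in\Lambda_0(A)$, so that $u_0(a\,da_1\cdots da_q)$ is the class of $a\,\Delta a_1\cdots\Delta a_q$.

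\begin{prop}\label{cartier}
Let $A$ be an $\F_2$-algebra.
\begin{enumerate}
\item If $\Omega^1_A$ is flat, then $u_0$ is an isomorphism.
\item If $u_0$ is an isomorphism and the inverse Cartier operator $\Omega^\ast_A\to H^\ast(\Omega^\ast_A)$ is surjective, then $A$ has the Milnor property.
\end{enumerate}
\end{prop}

\begin{proof}
i) Let $q\geq1$. The $A$-bimodule $Q:=\Lambda_0(A)/J_0^2$ is an extension of $A$ by $\Omega^1_A$, so it is flat on both sides. It follows that $(\Omega^1_A)^{\otimes q}$ injects into the ring $Q\otimes_A\dots\otimes_AQ$ with $q$ factors. Let $\delta$ be the ring homomorphism from $\Lambda_0(A)$ to this ring which sends $a\otimes b$ to $a\cdot1\cdot b$, using the two outer actions of $A$.

We have $\delta(\Delta a)=\sum_{l=1}^q\Delta_la$, where $\Delta_la$ is $\Delta a$ placed in the $l$-th factor. Since $\Delta_la\cdot\Delta_lb=0$, the map $\delta$ kills $J_0^{q+1}$, and $\delta u_0$ is the antisymmetrisation $\Omega^q_A\to(\Omega^1_A)^{\otimes q}$. Antisymmetrisation is injective for free modules, and so for flat ones by Lazard's theorem. Thus $u_0$ is injective.

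ii) Let $n\geq1$, suppose that $u_{n-1}$ is injective, and let $\xi\in\ker u_n$. By (W2) we can write $\xi=V^n\alpha+dV^n\beta$ with $\alpha,\beta\in\Omega^\ast_A$. Here $\eta=0$, so \eqref{FdV} gives
\[
F^n\xi=d\beta,\qquad F^nd\xi=d\alpha.
\]
Both elements lie in $\ker u_0=0$. By assumption, the closed forms $\alpha$ and $\beta$ are then sums of exact forms and of forms
\[
a^2\,b_1db_1\cdots b_ldb_l=F([a]\,d[b_1]\cdots d[b_l]).
\]
We have $Vd=0$, and $VF=0$ because $V(1)=2$ in the Witt vectors of an $\F_2$-algebra. Hence $V\alpha=V\beta=0$, and $\xi=0$.
\end{proof}

The remaining base rings are covered by Theorem \ref{A} and a vanishing statement.

\begin{lemma}\label{vanish}
Suppose that $\varpi\in B$ divides $2$ and is nilpotent in $B/2$, and that every element of $B/\varpi$ is a square. Then $E_n^q(B)=0$ for all $n\geq0$ and $q\geq2$.
\end{lemma}

\begin{proof}
Let $p\colon E^\ast_\bullet(B[x])\to E^\ast_\bullet(B)$ be the surjection induced by $x\mapsto\varpi$. The element $[\varpi]$ is nilpotent in each $\W_m(B)/2$, so at level $n$ the map $p$ kills all elements of sufficiently large weight in the grading of (W4).

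We claim that every element of $E_m^\ast(B)$ of positive degree is the image under $p$ of a sum of elements of positive weight. As Frobenius is surjective on $B/\varpi$, we have $\W_m(B/\varpi)/2=B/\varpi$. So every element of $\W_m(B)$ is a square modulo $2\W_m(B)+\W_m(\varpi B)$, and $d\W_m(B)=d\W_m(\varpi B)$ in $E_m^1(B)$. The ideal $\W_m(\varpi B)$ is the image of $\W_m(xB[x])$, whose elements have only components of positive weight. The claim now follows from (W1).

Let $\xi\in E^q_n(B[x])$ have weight $w$, with $q\geq2$. Its coefficients in \eqref{std} have positive degree, so we may replace them by elements of positive weight without changing $p(\xi)$. Thus $p(\xi)$ is the image of a sum of elements of weight greater than $w$. The weights lie in $2^{-n}\mathbb N$, and iterating gives $p(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{perm} it suffices to treat the base rings. Case i) is Proposition \ref{cartier}. A ring as in Lemma \ref{vanish} has the Milnor property by Theorem \ref{A}, since $u$ is bijective in degrees at most $1$ and is a surjection from the zero group in the others. Taking $\varpi=2$ gives case ii). In case iii) we localise at a prime containing $2$, and take $\varpi$ to be a uniformiser.

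Suppose finally that $A$ and $A/2$ are regular. We may assume that $A$ is local, with $2$ in its maximal ideal $\mathfrak m$. Then either $2=0$ or $2\notin\mathfrak m^2$, so one of $\F_2\to A$ and $\Z_{(2)}\to A$ is a regular homomorphism. By Popescu's theorem \cite{Pop}, $A$ is a filtered colimit of smooth algebras over $\F_2$ or $\Z_{(2)}$, and case ii) applies.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem \ref{C}]
i) Let $A=\F_2[x,y,z]/(xy,yz,zx)$ and $\xi:=[x]\,d[y]\,d[z]\in E_n^2(A)$. The class $u_n(\xi)$ is represented by
\[
\tau_n(xyz)-\tau_n(xy)\cdot\sigma\tau_n(z)-\tau_n(xz)\cdot\sigma\tau_n(y)+\tau_n(x)\cdot\sigma\tau_n(yz),
\]
and each of these terms is zero.

On the other hand $R^n\xi=x\,dy\,dz$. The part of $\Omega^2_A$ of multidegree $(1,1,1)$ is the $\F_2$-vector space with generators $x\,dy\,dz$, $y\,dx\,dz$ and $z\,dx\,dy$, and relations $d(xy)dz$, $d(yz)dx$ and $d(zx)dy$. Each relation is the sum of two generators, so $x\,dy\,dz\neq0$ and $\xi\neq0$. In degree $q>2$, the same argument applies to $\xi\cdot d[x_3]\cdots d[x_q]$ over $A[x_3,\dots,x_q]$.

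ii) Put $g_1:=x^2+y^2$, $g_2:=y^2+z^2$ and $f:=xyz+t_1g_1+t_2g_2$, and let
\[
A:=\Z[v,t_1,t_2,x,y,z]_{(2,x,y,z)}/(f-2).
\]
The localisation is a regular local ring of dimension $4$, and $f$ lies in the square of its maximal ideal. So $A$ is regular local of dimension $3$, and it has mixed characteristic.

We calculate in $\Lambda_0(A)$, with $\bar A$ acting on the left tensor factor. There $1\otimes a=a+\Delta a$ and $(\Delta a)^2=0$. Since $f=0$ in $\bar A$, we have
\begin{equation}\label{Df}
0=\Delta f=\alpha+\beta+\gamma+g_1\Delta t_1+g_2\Delta t_2,
\end{equation}
where
\begin{gather*}
\alpha=yz\,\Delta x+xz\,\Delta y+xy\,\Delta z,\qquad \gamma=\Delta x\Delta y\Delta z,\\
\beta=x\,\Delta y\Delta z+y\,\Delta x\Delta z+z\,\Delta x\Delta y.
\end{gather*}
Let us set
\begin{gather*}
e:=x\,\Delta x+y\,\Delta y+z\,\Delta z,\\
p_1:=z\,\Delta x\Delta y+y\,\Delta x\Delta z,\qquad p_2:=x\,\Delta y\Delta z+y\,\Delta x\Delta z.
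\end{gather*}
Multiplying out gives
\[
e\alpha=g_1p_1+g_2p_2,\qquad e\beta=(x^2+y^2+z^2)\gamma,\qquad e\gamma=p_l\alpha=p_l\beta=p_l\gamma=0
\]
for $l=1,2$. So the product of \eqref{Df} with $e\,\Delta t_1\Delta t_2+p_1\Delta t_2+p_2\Delta t_1$ is the relation
\[
(x^2+y^2+z^2)\,\Delta x\,\Delta y\,\Delta z\,\Delta t_1\,\Delta t_2=0.
\]
Hence $u_0$ kills the form
\[
\omega:=v(x^2+y^2+z^2)\,dx\,dy\,dz\,dt_1\,dt_2\in\Omega^5_{\bar A},
\]
and $u_n$ kills $V^n\omega$ for every $n\geq0$.

It remains to see that $V^n\omega\neq0$. Since $F^ndV^n\omega=d\omega$, it suffices to show that $d\omega\neq0$. The module $\Omega^6_{\bar A}$ is cyclic on $dv\,dx\,dy\,dz\,dt_1\,dt_2$. It is isomorphic to the quotient of $\bar A$ by the partial derivatives of $f$, which is
\[
\F_2(v,t_1,t_2)[x,y,z]/(xy,\ yz,\ zx,\ x^2+y^2,\ y^2+z^2).
\]
The form $d\omega$ corresponds to $x^2+y^2+z^2=x^2$, which spans the one-dimensional degree $2$ part of this graded ring.
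\end{proof}

\begin{thebibliography}{DMPR21}

\bibitem[BM01]{BM}
L.~Breen and W.~Messing, \emph{Combinatorial differential forms}, Adv. Math. \textbf{164} (2001), 203--282.

\bibitem[Bor11]{Borger}
J.~Borger, \emph{The basic geometry of Witt vectors, I: The affine case}, Algebra Number Theory \textbf{5} (2011), 231--285.

\bibitem[Cos08]{Costeanu}
V.~Costeanu, \emph{On the 2-typical de Rham-Witt complex}, Doc. Math. \textbf{13} (2008), 413--452.

\bibitem[DMP22]{DMP22}
E.~Dotto, K.~Moi and I.~Patchkoria, \emph{Witt vectors, polynomial maps, and real topological Hochschild homology}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022), 473--535.

\bibitem[DMP24]{DMP24}
E.~Dotto, K.~Moi and I.~Patchkoria, \emph{On the geometric fixed points of real topological cyclic homology}, J. Lond. Math. Soc. (2) \textbf{109} (2024), e12862.

\bibitem[DMPR21]{DMPR}
E.~Dotto, K.~Moi, I.~Patchkoria and S.~P. Reeh, \emph{Real topological Hochschild homology}, J. Eur. Math. Soc. \textbf{23} (2021), 63--152.

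\bibitem[Dot24]{Dotto}
E.~Dotto, \emph{An analogue of the Milnor conjecture for the de Rham-Witt complex in characteristic 2}, arXiv:2405.02054.

\bibitem[Hes15]{Hes}
L.~Hesselholt, \emph{The big de Rham-Witt complex}, Acta Math. \textbf{214} (2015), 135--207.

\bibitem[HM97]{HM97}
L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology \textbf{36} (1997), 29--101.

\bibitem[HM04]{HM04}
L.~Hesselholt and I.~Madsen, \emph{On the de Rham-Witt complex in mixed characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{37} (2004), 1--43.

\bibitem[HP22]{HP}
J.~Hornbostel and D.~Park, \emph{Real topological Hochschild homology of schemes}, arXiv:2209.12796, with addendum.

\bibitem[Ill79]{Ill}
L.~Illusie, \emph{Complexe de de Rham-Witt et cohomologie cristalline}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{12} (1979), 501--661.

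\bibitem[Kat82]{Kato}
K.~Kato, \emph{Symmetric bilinear forms, quadratic forms and Milnor $K$-theory in characteristic two}, Invent. Math. \textbf{66} (1982), 493--510.

\bibitem[KM18]{KM}
S.~Kelly and M.~Morrow, \emph{$K$-theory of valuation rings}, arXiv:1810.12203.

\bibitem[KST18]{KST}
M.~Kerz, F.~Strunk and G.~Tamme, \emph{Towards Vorst's conjecture in positive characteristic}, arXiv:1812.05342.

\bibitem[OVV07]{OVV}
D.~Orlov, A.~Vishik and V.~Voevodsky, \emph{An exact sequence for $K^M_\ast/2$ with applications to quadratic forms}, Ann. of Math. (2) \textbf{165} (2007), 1--13.

\bibitem[Par23]{Park}
D.~Park, \emph{Syntomic cohomology and real topological cyclic homology}, arXiv:2311.06593.

\bibitem[Pop86]{Pop}
D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem[vdK86]{vdK}
W.~van der Kallen, \emph{Descent for the $K$-theory of polynomial rings}, Math. Z. \textbf{191} (1986), 405--415.

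\end{thebibliography}
\end{document}
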